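# Particle–vortex duality defects that forbid a gap on the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half dualization of the charge-$n$ XY model gives a non-invertible wall between that model and its particle–vortex dual. We turn this wall into a symmetry of a single theory and determine when the symmetry allows a gap. For $k$ compact bosons in $d\ge2$ space dimensions, we construct an exactly topological lattice wall for every invertible rational $k\times k$ matrix and derive the exact fusion rules. Walls that preserve the Boltzmann weight are self-duality defects. On the Hilbert space where they are topological, we prove that they admit a gapped local Hamiltonian if and only if their matrices generate a finite group. Otherwise the $j$th excitation energy is $O(j/L)$ at linear size $L$, at any interaction strength and without assuming a continuous symmetry. In (2+1)D, one defect of quantum dimension 2 already excludes every gapped phase with bounded degeneracy. So does a pair of finite symmetries that separately admit unique gapped ground states.

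***Introduction.—*** Non-invertible symmetries constrain the phases of a quantum system [1]. In even spacetime dimensions, half gauging produces duality defects [2], which can obstruct a gapped symmetric vacuum [3]. In (2+1)D, duality defects arise from gauging a 0-form and a 1-form symmetry together [4,5]. These defects generate finite symmetries, and the lattice example of Ref. [4] admits a trivially gapped phase.

Gao [6] proposed instead to apply particle–vortex duality [7] in half of spacetime. For the charge-$n$ XY model this gives the wall $\exp(\frac{in}{2\pi}\int\theta\,\mathrm da)$. That wall connects two different lattice models, and no constraint on the spectrum is derived from it. Moreover, its fusion product, Eq. (9) of Ref. [6], projects onto states in which *every site* has charge divisible by $n$. It therefore fails to commute with charge-one hopping.

In this work we complete the wall so that it is exactly topological for arbitrary XY couplings. We compose such walls into self-duality defects and prove an exact criterion for when they permit a gap. Defects of infinite order exclude topological order and discrete symmetry breaking as well as the trivial phase.

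Several ingredients are known. We use the modified Villain formulation [8] and condensation defects [9]. Defects labeled by rational matrices or angles occur in continuum theories [10], and radius-changing walls have been built on (1+1)D lattices [11]. Delacrétaz, Hofman and Mathys showed that the mixed anomaly of continuous charge and winding symmetries implies a massless mode in relativistic field theory [12]. Our proof extracts this anomaly from the duality defect and then uses twists of Lieb–Schultz–Mattis type [13].

The closest results on enforced gaplessness concern spin chains with $U(1)$ and duality symmetry [14], and the symmetry spans of Ando and Ohmori [15]. The span argument assumes a TQFT description of gapped phases, and lattice realizations with only finite symmetries were left open there. Our theorem bounds the finite-lattice spectrum directly in every $d\ge2$. It uses infinite-dimensional local Hilbert spaces, as any XY model does.

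***XY models and half dualization.—*** Let $V=\mathbb R^k$ and $\Lambda=2\pi\mathbb Z^k$. Place $\phi_x\in V$ on sites and $m_\ell\in\Lambda$ on links, and identify $(\phi,m)\sim(\phi+\lambda,m-\nabla\lambda)$ for $\lambda_x\in\Lambda$. The invariant variables are
$$\theta_x=\phi_x \bmod \Lambda,\qquad X_\ell=(\nabla\phi)_\ell+m_\ell .$$
The vorticity is $\nabla\times X\in\Lambda$. We write $\partial$ for the transpose of the lattice gradient or curl.

On a closed connected spacetime lattice $\Omega$, the partition function is
$$Z=\int D\phi\sum_m W[X],\tag{1}$$
where $W$ is a product of local factors. Every XY model has this form: multiply its periodic link weight by a function of $X_\ell$ whose $\Lambda$-translates sum to one. This includes the charge-$n$ model with any charge-one coupling.

Cut $\Omega$ into regions $\Omega_1$ and $\Omega_2$ with common boundary $\Sigma$. For $R\in GL(k,\mathbb Q)$, put
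$$\Gamma_R=\Lambda\cap R^{-1}\Lambda,\qquad n_R=|\Lambda/\Gamma_R| .$$
We define the wall $\mathcal D_R$ by letting $m$ and $\lambda$ take values in $\Lambda$ on $\Omega_1\setminus\Sigma$, in $R^{-1}\Lambda$ on $\Omega_2\setminus\Sigma$, and in $\Gamma_R$ on $\Sigma$. In the variables $(R\phi,Rm)$, region $\Omega_2$ contains the model (1) with weight $W[R^{-1}X]$.

**Theorem 1.** *If $W$ vanishes unless every vorticity lies in $\Gamma_R$, then the partition function with the wall is*
$$Z[\Sigma]=\sum_{z_1\in H^1(\Omega_1,\Sigma;\,\Lambda/\Gamma_R)}\ \sum_{z_2\in H^1(\Omega_2,\Sigma;\,R^{-1}\Lambda/\Gamma_R)}Z_{\Gamma_R}[z_1+z_2].\tag{2}$$
*Here $Z_{\Gamma_R}[z]$ is the partition function with period lattice $\Gamma_R$ in the flat background $z$. In particular, $Z[\Sigma]$ is invariant under deformations of $\Sigma$, and a small sphere enclosing $\Omega_2$ has expectation value $n_R$.*

All three theorems of this paper are proved in the End Matter.

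For an integer matrix $R=N$ we have $\Gamma_N=\Lambda$, so the hypothesis holds for every $W$. Dualizing $\Omega_2$ then leaves the interface weight
$$\mathcal D_N=\exp i\Big[\sum_{x\in\Sigma}B_x\cdot N\phi_x+\sum_{\ell\in\Sigma}a_\ell\cdot Nm_\ell\Big],\qquad B-\partial a\in\mathbb Z^k .\tag{3}$$
For $d=2$, $2\pi a$ is a gauge field on dual links and $2\pi B$ is its flux. Setting $N=n$ and restricting $a$ to integers gives the wall of Ref. [6]. In our wall the dual Higgs field has charge $n$, so $a$ also takes fractional values and the second term matters.

***Fusion of the duality defects.—*** Let $\Sigma$ be a connected time slice with $|\Sigma|$ sites. The Hilbert space $\mathcal H$ consists of square-integrable functions of $(\theta,X)$. It becomes a tensor product in the gauge $\phi_x\in[0,2\pi)^k$.

The space $\mathcal H$ splits into sectors $(q,w)$. Here $q\in\mathbb Z^k$ is the value of the total charge $Q=\sum_xp_x$, with $p_x=-i\partial/\partial\phi_x$. The label $w$ records the windings $w(\gamma)=\sum_{\ell\in\gamma}X_\ell\in\Lambda$ around all closed loops. A state in one sector has the form $\psi=e^{iq\cdot\theta_o}F(X)$, where $o$ is a base site. Define
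$$\mathsf D_R\psi=|\det R|^{-(|\Sigma|-1)/2}\,e^{i(R^{-T}q)\cdot\theta_o}F(R^{-1}X)\tag{4}$$
if $(R^{-T}q,Rw)$ is again a sector, and $\mathsf D_R\psi=0$ otherwise. The definition is independent of $o$, because differences of $\theta$ are sums of $X$ modulo $\Lambda$.

This is the wall of Theorem 1 placed on a time slice. Its fields have windings in $\Gamma_R$, and integrating $\theta_o$ over $V/\Gamma_R$ matches the charges on its two sides. For $|\det R|=1$ this gives $\mathcal D_R=n_R\mathsf D_R$.

The operator $\mathsf D_R$ is unitary between each sector it does not annihilate and the image sector. Following a sector through Eq. (4) gives
$$\mathsf D_R^\dagger=\mathsf D_{R^{-1}},\qquad \mathsf D_R\mathsf D_S=\mathsf D_{RS}\mathsf P_S,\qquad \mathsf P_S\equiv\mathsf D_S^\dagger\mathsf D_S,\tag{5}$$
as well as $X\mathsf D_R=\mathsf D_R\,RX$ and $p\,\mathsf D_R=\mathsf D_R\,R^{-T}p$. Orthogonality of characters turns the two integrality conditions into
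$$\mathsf P_R=\Big(\operatorname*{avg}_{\alpha\in(\Lambda+R^{-1}\Lambda)/\Lambda}e^{i\alpha\cdot Q}\Big)\Big(\operatorname*{avg}_{c}\,e^{i\sum_\ell c_\ell\cdot m_\ell}\Big).\tag{6}$$
The second average runs over lattice 1-cycles $c$ with coefficients in the finite group $(\mathbb Z^k+R^T\mathbb Z^k)/\mathbb Z^k$. It is the condensation defect of a finite winding symmetry.

Let $\mathsf F_N$ be the operator whose kernel is the complex conjugate of Eq. (3). Then $\mathsf F_1$ is the unitary particle–vortex transformation, and $\mathsf F_N=\mathsf F_1\mathsf D_N$ after normalization (End Matter). For one boson,
$$\mathsf F_n^\dagger\mathsf F_n=\frac1n\sum_{j=0}^{n-1}e^{2\pi ijQ/n},\qquad \mathsf F_n\mathsf F_n^\dagger=\mathsf F_1\mathsf P_{1/n}\mathsf F_1^\dagger .\tag{7}$$
The first product restricts only the total charge, so it commutes with every XY Hamiltonian. For $d=2$, the second is a (1+1)D $\mathbb Z_n$ gauge theory coupled to the bulk, including its noncontractible sectors.

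Every $\mathsf D_R$ is a composite of two particle–vortex walls. Choose $M$ with $M^{-1}\mathbb Z^k=\mathbb Z^k+R\mathbb Z^k$, and put $N=MR$. Both matrices are integral, and $M\mathbb Z^k+N\mathbb Z^k=\mathbb Z^k$. If $q$ and $R^{-T}q$ are integral, then $N^{-T}q$ pairs integrally with both summands and is integral too. Thus $\mathsf P_R\le\mathsf P_N$, and Eq. (5) yields
$$\mathsf D_R=\mathsf F_M^\dagger\mathsf F_N .\tag{8}$$
In (2+1)D continuum notation, this is $\int Da\,\exp[\frac{i}{2\pi}\int_\Sigma(N\theta_{\rm left}-M\theta_{\rm right})\cdot\mathrm da]$.

***Promoting the wall to a symmetry.—*** If $W[RX]=W[X]$, the two sides contain the same model and $\mathcal D_R$ is a self-duality defect. For a Villain weight, $R$ must then preserve the positive definite stiffness matrix $K$. We therefore consider any set of rational matrices with $R^TKR=K$, and call the group they generate $\mathcal G$. All norms and orthogonal complements refer to $K$. Define
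$$\Lambda_0=\bigcap_{R\in\mathcal G}R\Lambda,\qquad V_0=\operatorname{span}\Lambda_0,\qquad V_\perp=V_0^\perp,\qquad r=\dim V_\perp .\tag{9}$$
We show in the End Matter that $r=0$ exactly when $\mathcal G$ is finite. For a single generator, $r$ counts the eigenvalues that are not roots of unity.

An invariant weight can contain only vorticities in $\Lambda_0$, so Theorem 1 applies to all its defects. The corresponding Hilbert space $\mathcal H_{\rm top}\subset\mathcal H$ is defined by $\nabla\times X\in\Lambda_0$ on every plaquette. This is the analogue of the strict magnetic Gauss law of Ref. [4]. The constraint alone does not prevent a gap, since it permits pinning terms such as $\cos\theta$.

Take a periodic cubic lattice of $L^d$ sites, with $d\ge2$, and consider
$$H=\tfrac12\sum_xp_x\cdot Up_x+\tfrac12\sum_\ell X_\ell\cdot JX_\ell+\sum_bh_b .\tag{10}$$
The matrices $U,J\ge0$ may vanish. The index $b$ runs over boxes of a fixed size. Each $h_b$ is bounded and Hermitian, and commutes with the variables and shift operators of all sites and links outside the interior of $b$. We assume that
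$$\|Th_bT^\dagger+T^\dagger h_bT-2h_b\|\le C(\|f\|^2+\|g\|^2),\qquad T=e^{i(\sum_\ell g_\ell\cdot X_\ell-\sum_xf_x\cdot p_x)},\tag{11}$$
for all $f,g$, with $C$ independent of $b$ and $L$. This smoothness condition holds when the double commutators of $h_b$ with $X$ and $p$ are uniformly bounded.

We call such Hamiltonians *local*. On $\mathcal H_{\rm top}$ we use their compressions to that space. We assume neither weak coupling, translation invariance nor charge conservation.

**Theorem 2.** *Let $r>0$, and let a local $H$ on $\mathcal H_{\rm top}$ commute with $\mathsf D_R$ for each generator $R$. Let $E_0\le E_1\le\cdots$ be its min–max levels. There is a velocity $v$, independent of $L$, such that for all sufficiently large $L$, all $j\ge1$ and all $\beta>0$,*
$$E_j-E_0\le\frac{4\pi v\,j}{L},\tag{12}$$
$$\operatorname{Tr}e^{-\beta(H-E_0)}\ \ge\ \prod_{\mathbf k\ne0}\big(1-e^{-\beta\omega_{\mathbf k}}\big)^{-r},\qquad \omega_{\mathbf k}=2v\Big(\sum_{\mu=1}^d\sin^2\frac{k_\mu}{2}\Big)^{1/2}.\tag{13}$$
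*The same bounds hold for a symmetric local $H$ on the full tensor product $\mathcal H$, provided it has a finite-dimensional ground space that no product of the $\mathsf D_R$ and $\mathsf D_R^\dagger$ annihilates entirely.*

Equation (12) excludes a uniform gap above any bounded number of low-lying states. Equation (13) says that the thermal partition function is at least that of $r$ phonon branches. For $r=k$, the Villain Hamiltonian with $U\propto K^{-1}$ and $J\propto K$ attains this bound in the sector $q=w=0$.

**Theorem 3.** *For every $\mathcal G$ there is a symmetric local Hamiltonian on $\mathcal H_{\rm top}$ whose spectrum below a fixed excitation energy is that of $r$ free compact bosons, with an $L$-independent multiplicity. For finite $\mathcal G$ it is a gapped sum of commuting projectors. In that case the ground state can be made unique if some $\mathcal G$-invariant lattice $\Lambda_c$ satisfies*
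$$\Lambda_c\cap\Lambda=\Lambda_0,\qquad \Lambda_c+\Lambda=\sum_{R\in\mathcal G}R\Lambda .\tag{14}$$

Together, the two theorems show that **a symmetric gapped Hamiltonian with bounded degeneracy exists on $\mathcal H_{\rm top}$ if and only if $\mathcal G$ is finite**. They also show that the symmetry cannot enforce more than $r$ gapless branches.

As an example, take $k=2$, integers $n\ge2$ and $0<t<2n$ with $t\ne n$, and
$$K=\begin{pmatrix}n^2&t/2\\ t/2&1\end{pmatrix},\qquad S=\begin{pmatrix}0&1/n\\ n&0\end{pmatrix},\qquad I=\begin{pmatrix}1&0\\ -t&-1\end{pmatrix}.\tag{15}$$
Both $S$ and $I$ square to one and preserve $K$. The operator $\mathsf D_I$ is an ordinary unitary $\mathbb Z_2$ symmetry. With the second boson in dual variables, $\mathsf D_S$ exchanges an XY model and a charge-$n$ Abelian Higgs model. It is a swap of the type studied in Refs. [4,5].

Each symmetry alone admits a unique gapped ground state. For $I$, Eq. (14) holds with $\Lambda_c=\Lambda$. For $S$, we have $\Lambda_0=2\pi(\mathbb Z\times n\mathbb Z)$, and it holds with $\Lambda_c=\Lambda_0+2\pi\mathbb Z\,(1/n,1)$.

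Their product $R=IS$ has determinant 1 and trace $-t/n$. This trace is not an algebraic integer, so the eigenvalues are not roots of unity and $r=2$. The two finite symmetries together therefore force gaplessness.

The single defect $\mathcal D_{IS}$ already does so. It has quantum dimension $n$ and obeys $\mathsf P_{IS}=\mathsf P_S$. Thus two defects with identical products $\mathsf D^\dagger\mathsf D$ can have opposite consequences: one allows a unique gapped vacuum and the other forbids a gap. The smallest case is $n=2$, $t=1$. Interacting examples follow by adding to the Villain Hamiltonian any smooth compactly supported functions of $X_\ell\cdot KX_\ell$ and of $p_x\cdot K^{-1}p_x$.

***Outlook.—*** Theorem 2 bounds the spectrum but does not identify the infrared theory, which may contain further gapless sectors. We have shown that condition (14) is sufficient for a unique gapped ground state, but have not proved it necessary. It also remains open whether one duality defect can forbid a gap in (2+1)D with finite-dimensional sites.

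## End Matter

***Proof of Theorem 1.—*** Write $\Gamma=\Gamma_R$. Reducing $m$ and $\lambda$ modulo $\Gamma$ gives cochains in the finite complex
$$A^\bullet=C^\bullet(\Omega_1,\Sigma;\Lambda/\Gamma)\oplus C^\bullet(\Omega_2,\Sigma;R^{-1}\Lambda/\Gamma).$$
By hypothesis, only closed $z=m\bmod\Gamma$ contribute. Extend each $\phi_x$ integral to $V/\Gamma$, with Lebesgue measure. This overcounts by $|A^0|$, so
$$Z[\Sigma]=\frac1{|A^0|}\sum_{z\ \rm closed}Z_\Gamma[z],\qquad Z_\Gamma[z]=\int_{V/\Gamma}D\phi\sum_{m\equiv z}W[\nabla\phi+m].$$
A shift of $\phi$ shows that $Z_\Gamma[z]$ depends only on the class of $z$ in $H^1(\Omega;V/\Gamma)$. Each class in $H^1(A)$ has $|A^0|/|H^0(A)|$ representatives. Every component of $\Omega_1$ and $\Omega_2$ meets $\Sigma$, so $H^0(A)=0$. This gives Eq. (2).

The relative cohomology groups and their maps to $H^1(\Omega;V/\Gamma)$ are isotopy invariants. If $\Omega_2$ is a ball, the sum runs over $H^1(\Omega;\Lambda/\Gamma)$. Without the wall, the same counting gives this sum divided by $|H^0(\Omega;\Lambda/\Gamma)|=n_R$. ∎

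***Derivation of Eq. (3).—*** Take $W=\prod_\ell W_1(X_\ell)\prod_\square W_2(\nabla\times m)$, with $W_2=0$ outside $\Lambda$. On the links and plaquettes of $\Omega_2\setminus\Sigma$, insert
$$W_1(X)=\int dl\,\widetilde W_1(l)e^{il\cdot NX},\qquad W_2(\mu)=\int_{[0,1)^k}dA\,\widetilde W_2(A)e^{-iA\cdot N\mu}.$$
The second formula holds for $\mu\in N^{-1}\Lambda$, with the distribution $\widetilde W_2(A)=\sum_{\mu\in\Lambda}W_2(\mu)e^{iA\cdot N\mu}$. This depends only on $N^TA$ modulo integers, so it is a Higgs weight with charge matrix $N^T$ in unitary gauge.

Summing the interior $m_\ell$ over $N^{-1}\Lambda$ imposes $l-\partial A\in\mathbb Z^k$. Integrating the interior $\phi_x$ then imposes $\partial l=0$. Thus $l$ is the Villain field strength of $A$. The remaining phase is Eq. (3), with $B=\partial l$ and $a=-\partial A$ restricted to $\Sigma$. The identity $\partial\partial A=0$ makes $s=B-\partial a$ integral.

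Equation (3) equals $\exp i(\sum s\cdot N\theta+\sum a\cdot NX)$. For $N=1$ these are all the characters of the additive group of configurations $(\theta,X)$, so $\mathsf F_1$ is unitary by Plancherel's theorem.

For general $N$, the operator $\mathsf F_N$ is $\mathsf F_1$ composed with a sum over preimages under multiplication by $N$. The preimages differ by constant shifts in $N^{-1}\Lambda/\Lambda$. The sum vanishes unless $N^{-T}q$ is integral, and otherwise gives Eq. (4) times a sector-independent constant. Hence $\mathsf F_N\propto\mathsf F_1\mathsf D_N$.

***The subspace $V_0$.—*** Let $V_f$ be the subspace of vectors with finite $\mathcal G$-orbit. The subgroup fixing a basis of $V_f$ has finite index, and its fixed space is exactly $V_f$. Hence $V_f$ is rational. Its orthogonal complement is spanned by the images of $R-1$ for $R$ in that subgroup, so it is rational too.

The orbit of a point of $\Lambda_0$ is bounded and lies in $\Lambda$, so it is finite. Conversely, $\Lambda\cap V_f$ has finitely many images under $\mathcal G$. They are commensurate, so their intersection has full rank in $V_f$. Thus $V_0=V_f$, which proves the statements after Eq. (9).

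Likewise, a charge $q$ with integral orbit has finite orbit. Since $K^{-1}R^{-T}=RK^{-1}$, it satisfies $K^{-1}q\in V_0$ and so annihilates $V_\perp$.

***Proof of Theorem 2.—*** Let $\mathcal H_\infty\subset\mathcal H_{\rm top}$ be the sum of the sectors whose entire $\mathcal G$-orbit consists of sectors. For a product $\mathsf W$ of generating defects and their adjoints, $\mathsf W^\dagger\mathsf W$ projects onto the sectors that survive every factor. These projectors commute with $H$, and their ranges intersect in $\mathcal H_\infty$. Hence $H$ preserves $\mathcal H_\infty$.

We prove the bounds on both $\mathcal H_{\rm top}$ and $\mathcal H_\infty$. This also covers the statement on $\mathcal H$. There, compression to $\mathcal H_{\rm top}$ preserves the symmetry and leaves $H$ unchanged on $\mathcal H_\infty$. Finite products of the projectors $\mathsf W^\dagger\mathsf W$ are nonzero on the finite-dimensional ground space, and so is their limit. Thus $\mathcal H_\infty$ contains a ground state, and its bounds imply those on $\mathcal H$.

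*Step 1: charge conservation.* Let $\eta=\prod_x\eta_x$, with $\eta_x=e^{i\alpha\cdot p_x}$, be a rotation of finite order along $\alpha\in V_\perp$. It acts trivially on $\mathcal H_\infty$. Therefore $\Delta=\eta H\eta^\dagger-H$ is a sum of bounded local terms that annihilates $\mathcal H_\infty$. Since $\eta_x$ preserves sectors, $[\Delta,\eta_x]$ also annihilates $\mathcal H_\infty$. This commutator is supported near $x$.

Any sector of $\mathcal H_{\rm top}$ can be mapped into $\mathcal H_\infty$ by unitaries supported far from $x$. Multiplication by $e^{-iq\cdot\theta_y}$ at a distant site removes the charge. Shifting $m$ on the links crossing $d$ distant hyperplanes removes the windings around $d$ basic cycles and changes no vorticity. All windings then lie in $\Lambda_0$.

These unitaries commute with $[\Delta,\eta_x]$, which therefore vanishes on all of $\mathcal H_{\rm top}$. It follows that $[\Delta,\eta]=0$ and $\eta^jH\eta^{-j}=H+j\Delta$. Finite order forces $\Delta=0$.

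Such rotations are dense in the torus $V_\perp/(\Lambda\cap V_\perp)$, so $H$ commutes with the whole torus. We replace each $h_b$ by its average over this torus. This preserves $H$, the supports and Eq. (11).

*Step 2: the cost of a twist.* Take $T$ as in Eq. (11), with $f_x\in V_\perp$ and $g_\ell\in KV_\perp$. Conjugation by $T$ is additive in $(f,g)$.

Since $h_b$ is now invariant under constant shifts, we may replace $f$ by $f'=f-f_o$ restricted to the interior of $b$, where $o$ is an interior site. Then $\|f'\|\le C_1\|\nabla f\|_b$, with the last norm taken over $b$.

For each interior site $x$, choose a straight path $\gamma_x$ from the boundary of $b$ to $x$, and put $g'=\sum_x(\partial g)_x\gamma_x$. Then $\|g'\|\le C_1\|\partial g\|_b$, and $g-g'$ has no boundary inside $b$. For $d\ge2$ we have $H_1(b,\partial b;\mathbb R)=0$. Hence $g-g'$ is a combination of plaquette boundaries plus a chain avoiding the interior.

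The plaquette boundaries act trivially on $\mathcal H_{\rm top}$, since $KV_\perp$ annihilates $\Lambda_0$. The remaining chain commutes with $h_b$. So $g$ may be replaced by $g'$.

Now apply Eq. (11) to $(f',g')$ and sum over boxes. The quadratic terms of $H$ contribute exactly $\frac12\sum\nabla f\cdot J\nabla f+\frac12\sum\partial g\cdot U\partial g$. As quadratic forms,
$$\tfrac12\big(T^\dagger HT+THT^\dagger\big)\le H+\tfrac{\kappa_1}{2}\|\nabla f\|^2+\tfrac{\kappa_2}{2}\|\partial g\|^2,\tag{16}$$
with $\kappa_1,\kappa_2>0$ independent of $L$. Set $v=\sqrt{\kappa_1\kappa_2}$.

*Step 3: oscillator modes.* Let $e$ run over real orthonormal eigenfunctions of the Laplacian $\partial\nabla$ with eigenvalue $\lambda>0$. Let $\epsilon$ run over an orthonormal basis of $V_\perp$. The operators
$$\xi=\lambda^{-1}\sum_\ell(\nabla e)_\ell\,(K\epsilon)\cdot X_\ell,\qquad \zeta=\sum_xe_x\,\epsilon\cdot p_x$$
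form $r(L^d-1)$ independent canonical pairs that preserve every sector. By the Stone–von Neumann theorem, the Hilbert space factors as $\mathcal A\otimes\mathcal B$, with these oscillators acting irreducibly on $\mathcal A$.

In Eq. (16), displacing one pair costs
$$\tfrac12\kappa_1\lambda\,\delta\xi^2+\tfrac12\kappa_2\,\delta\zeta^2=\omega|z|^2,\qquad\omega=v\sqrt\lambda .$$
Here $z$ is the displacement of the annihilator $(\sqrt{\kappa_1\lambda}\,\xi+i\sqrt{\kappa_2}\,\zeta)/\sqrt{2\omega}$. The costs of different modes add.

Choose a unit vector $\psi$ with energy at most $E_0+\varepsilon$. Average $T(z)|\psi\rangle\langle\psi|T(z)^\dagger$ over a distribution that is even in $z$. The resulting state $\rho$ obeys
$$\operatorname{Tr}\rho(H-E_0)\le\varepsilon+\sum_{\rm modes}\omega\,\langle|z|^2\rangle .\tag{17}$$

*Step 4: the levels.* Displace only one lowest mode, uniformly over the disk $|z|^2\le2j$. Its frequency is $\omega_1\le2\pi v/L$, and $\langle|z|^2\rangle=j$. Completeness of displacement operators gives
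$$\int\frac{d^2z}{\pi}\,T(z)|\psi\rangle\langle\psi|T(z)^\dagger=\mathbb 1\otimes\operatorname{Tr}_{\rm mode}|\psi\rangle\langle\psi|\le\mathbb 1,$$
so $\rho\le1/(2j)$. The spectral subspace strictly below $E_j$ has dimension at most $j$, and hence weight at most $1/2$. Equation (17) gives $(E_j-E_0)/2\le\varepsilon+j\omega_1$. Letting $\varepsilon\to0$ proves Eq. (12).

*Step 5: the partition function.* Displace all modes independently with circular Gaussian weights and $\langle|z|^2\rangle=\nu=(e^{\beta\omega}-1)^{-1}$. This defines a gauge-covariant Gaussian channel $\Phi$ on $\mathcal A$. Giovannetti, Holevo and Mari [16] proved that for any such multimode channel, the vacuum minimizes the output entropy over all input states. The vacuum output is thermal, with entropy
$$S_*=\sum_{\rm modes}\big[(\nu+1)\ln(\nu+1)-\nu\ln\nu\big].$$

Entanglement with $\mathcal B$ cannot lower this bound. Purify the channel with an environment $\mathcal E$, and measure $\mathcal B$ in an orthonormal basis. Outcome $i$, of probability $P_i$, leaves a pure state on $\mathcal A\mathcal E$ whose marginal on $\mathcal A$ is an output of $\Phi$. Concavity gives
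$$S(\rho)=S(\mathcal E)\ge\sum_iP_i\,S(\mathcal E|i)=\sum_iP_i\,S(\mathcal A|i)\ge S_* .$$

If the trace in Eq. (13) diverges, there is nothing to prove. Otherwise the Gibbs variational principle and Eq. (17) give, as $\varepsilon\to0$,
$$\ln\operatorname{Tr}e^{-\beta(H-E_0)}\ge S_*-\beta\sum_{\rm modes}\omega\nu=-\sum_{\rm modes}\ln(1-e^{-\beta\omega}).$$
This is Eq. (13). ∎

***Proof of Theorem 3.—*** Superscripts $0$ and $\perp$ denote components in $V_0$ and $V_\perp$. Let $\Lambda_1\subset V_0$ be generated by the $\mathcal G$-orbit of the projection of $\Lambda$. It is a lattice, because the projection is rational and $\mathcal G$ acts on $V_0$ through a finite group. Choose an invariant lattice $\Lambda_c$ with $\Lambda_0\subset\Lambda_c\subset\Lambda_1$.

Let $\varphi$ be a smooth normalized radial bump on $V_0$ whose $\Lambda_1$-translates have disjoint supports. Define the positive function $\chi$ by
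$$\chi(Y)^2=\frac{e^{-\|Y\|^2}}{\sum_{\mu\in\Lambda_0}e^{-\|Y+\mu\|^2}} .$$
We introduce three families of projectors.

1. The projector $\Pi_x$ selects wave functions that are superpositions of $\varphi(\phi^0_x-\sigma_x)$ with $\sigma_x\in\Lambda_1$. On the range of these projectors, the variables $\sigma_x$ and $Y_\ell=(\nabla\sigma)_\ell+m^0_\ell\in\Lambda_1$ are defined.

2. The projector $\Pi_\ell$ acts within the range of $\Pi_x$ at both ends of $\ell$. It selects functions $\chi(Y_\ell)F$ supported on $Y_\ell\in\Lambda_c$, with $F$ invariant under shifts of $m_\ell$ by $\Lambda_0$.

3. The projector $\Pi'_x$ acts within the range of all $\Pi_\ell$ with $\ell\ni x$, where $\psi=F\prod_{\ell\ni x}\chi(Y_\ell)$. It averages $F$ over shifts of $\sigma_x$ by $\Lambda_c/\Lambda_0$.

The last shifts are well defined by gauge invariance. They are unitary because $\sum_{\mu\in\Lambda_0}\chi(Y+\mu)^2=1$. They commute with each other and with the first two families, so all the projectors commute.

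Each projector is a sum or integral of translations of $(\phi,m)$. The coefficients are smooth, and they and their derivatives decay rapidly with the length of the translation. Hence Eq. (11) holds.

The projectors involve only functions of $X$, $\Lambda_1$-periodic functions of $\phi^0$, shifts of $\phi$, and $\Lambda_0$-shifts of $m$. By Eq. (4), $\mathsf D_R$ intertwines each of these with its $R$-transform. Since $\varphi$, $\chi$ and the three lattices are invariant, the projectors commute with $\mathsf D_R$.

Take
$$H=\sum_x(2-\Pi_x-\Pi'_x)+\sum_\ell(1-\Pi_\ell)+\tfrac12\sum_x\|p_x^\perp\|^2+\tfrac12\sum_\ell\|X_\ell^\perp\|^2 ,$$
where $p^\perp$ generates shifts along $V_\perp$. The quadratic terms commute with the projectors.

For $\Lambda_c=\Lambda_1$, the joint range of the projectors consists of gauge-invariant functions of $\phi^\perp$ and of the flat field $m\bmod\Lambda_0$. The group $\Lambda/\Lambda_0$ is $\mathbb Z^r$ times a finite group. The joint range therefore describes $r$ vortex-free Villain bosons, tensored with the flat connections of that finite group. All other states cost at least one extra unit of energy.

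Finally, let $\mathcal G$ be finite and assume Eq. (14). Since $\Lambda_c+\Lambda=\Lambda_1$, the shifts and gauge transformations bring every $\sigma_x$ to zero. The link constraint then reads $m_\ell\in\Lambda\cap\Lambda_c=\Lambda_0$. Hence $F$ is constant and the ground state is unique. ∎
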